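\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{conjecture}[equation]{Conjecture}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Tame Zeta Functions of Additive Skew Products]{The Tame Zeta Function of an Additive Skew Product in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tame zeta function of a self-map $f$ in characteristic $p$ counts the fixed points of $f^n$ for $n$ prime to $p$. It is algebraic for endomorphisms of abelian varieties and for dynamically affine maps of the line. We show that it is not algebraic in general. For every $p$ and every $d\geq 2$, it has a natural boundary for an explicit separable endomorphism of $\P^d$ over $\F_p$, and it is transcendental for an explicit polynomial automorphism of $\A^4$.
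\end{abstract}

\subjclass[2020]{Primary 37P55; Secondary 37C30, 30B40, 11T06}
\keywords{Arithmetic Dynamics, Tame Zeta Function, Additive Polynomials, Natural Boundary}

\maketitle

\section{The Tame Zeta Function}

Fix an algebraically closed field $k$ of characteristic $p>0$. For a self-map $f$ of a variety over $k$, write $\Per_n(f)$ for the set of $k$-points fixed by the $n$th iterate of $f$. We call $f$ \emph{confined} if all of these sets are finite. A confined map has an Artin-Mazur zeta function \cite{AM} and a tame zeta function \cite{BC}, which are respectively
\begin{equation*}
\zeta(f;t)=\exp\Bigg(\sum_{n\geq 1}\#\Per_n(f)\frac{t^n}{n}\Bigg),\qquad
\zeta^*(f;t)=\exp\Bigg(\sum_{p\nmid n}\#\Per_n(f)\frac{t^n}{n}\Bigg).
\end{equation*}

The first of these is often transcendental. Bridy proved this for all separable dynamically affine maps of $\P^1(\overline{\F}_p)$ \cite{Bridy1,Bridy2}. For endomorphisms of abelian varieties, Byszewski and Cornelissen determined when it is transcendental \cite{BC}, and its natural boundary is studied in \cite{BC,BHN}. In all of these cases, the irregularity of $\#\Per_n(f)$ comes from the power of $p$ that divides $n$.

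Byszewski and Cornelissen introduced $\zeta^*$ to remove this irregularity, and they showed that it is algebraic for every confined endomorphism of an abelian variety. With Houben, they proved the same for dynamically affine maps of $\P^1$ and for multiplication maps on Kummer varieties \cite[Thms A and B]{BCH1}. For an endomorphism of an arbitrary algebraic group over $\overline{\F}_p$, the $p$-adic factors in their formula for $\#\Per_n$ become periodic when $p\nmid n$ \cite{BCH2}. In \cite[\S 1]{BCH1} they ask about the nature of $\zeta^*$ for maps of the line that are not dynamically affine. We take up the corresponding question for arbitrary varieties, where to our knowledge no transcendental example was known.

\begin{question}\label{question}
Is $\zeta^*(f;t)$ algebraic over $\C(t)$ for every confined endomorphism $f$ of a variety over $k$?
\end{question}

We show that the answer is no, for every $p$ and in every dimension greater than one. Recall that a power series is \emph{holonomic} if it satisfies a nonzero linear differential equation over $\C(t)$, and that algebraic series are holonomic. We will say that $\zeta^*$ has a \emph{natural boundary at $|t|=\rho$} if it is the product of an algebraic function and a function that is holomorphic for $|t|<\rho$ and cannot be continued across any point of $|t|=\rho$.

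\begin{thm}\label{thm: projective}
Let $q=p^4$ and $d\geq 2$. The \'etale polynomial map
\begin{equation*}
(x,y,z_3,\dots,z_d)\mapsto\big(x+x^q,\ y+x^{p^2+1}y^{p^3}+y^q,\ z_3+z_3^q,\ \dots,\ z_d+z_d^q\big)
\end{equation*}
extends to a confined separable endomorphism $f$ of $\P^d$, and $\zeta^*(f;t)$ has a natural boundary at $|t|=q^{1/2-d}$. Neither $\zeta^*(f;t)$ nor $\zeta(f;t)$ is holonomic.
\end{thm}

The planar case lies in a family in which algebraicity is the exception.

\begin{thm}\label{thm: family}
Let $q=p^4$, let $L\in k[x]$ be an $\F_q$-linear polynomial, and define $f_L:\A^2\to\A^2$ by
\begin{equation*}
f_L(x,y)=\big(x+x^q,\ y+x^{p^2}L(x)\,y^{p^3}+y^q\big).
\end{equation*}
Then $f_L$ is confined. If $L=0$, then $\zeta^*(f_L;t)$ is algebraic. If $L\neq 0$, it has a natural boundary at $|t|=q^{-3/2}$, and neither $\zeta^*(f_L;t)$ nor $\zeta(f_L;t)$ is holonomic.
\end{thm}

Algebraicity also fails for invertible maps.

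\begin{thm}\label{thm: automorphism}
The polynomial automorphism of $\A^4$ given by
\begin{equation*}
g(u,x,v,y)=\big(x,\ x^p-u,\ y,\ 2y-v+uxy^{p^2}+y^{p^3}\big)
\end{equation*}
is confined, and neither $\zeta^*(g;t)$ nor $\zeta(g;t)$ is holonomic.
\end{thm}

\begin{rem}
Theorems \ref{thm: projective} and \ref{thm: automorphism} come from exact periodic point counts, given in Equations \ref{eqn: count projective} and \ref{eqn: count automorphism}. These depend on how $z^n-1$ factors over a finite field. For instance, if $n\nmid 2p$ is prime, then $\#\Per_n(g)$ depends on the multiplicative order of $p$ modulo $n$. So the irregularity is not governed by the valuations of $n$ at finitely many primes, as it is in \cite{BCH2}.
\end{rem}

\begin{rem}
On the line, a separable map that is not dynamically affine can still have an algebraic tame zeta function. Let $m\geq 2$ be prime to $p$, let $h(x)=x+x^{mp}$, and let $f(x)=x+h(x)^p$. Then $f^n(x)-x$ is the $p$th power of $\sum_{i<n}h(f^i(x))$, whose derivative is the constant $n$. For $p\nmid n$ there are therefore $1+(mp^2)^n/p$ fixed points of $f^n$ in $\P^1$, and $\zeta^*(f;t)$ is algebraic. The map $f$ lies in none of the dynamically affine families classified in \cite{Bridy2}. Its degree is neither prime to $p$ nor a power of $p$, which leaves only Latt\`es maps, and a separable Latt\`es map has no totally invariant point.
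\end{rem}

In Section \ref{sec: skew} we count the periodic points lying over one orbit of the base of a skew product. The answer depends only on whether a certain sum along the orbit vanishes. Section \ref{sec: base} describes the orbits in the base by their Fourier coefficients. Section \ref{sec: propagating} contains the main step: by applying Frobenius, the vanishing of that one sum forces the vanishing of every autocorrelation of the orbit. This lets us count the exceptional orbits exactly. Section \ref{sec: gap} provides the complex analysis, and Sections \ref{sec: proof endomorphisms} and \ref{sec: proof automorphism} assemble the proofs.

Our method needs one variable for the base and another for the fiber. It does not settle Question \ref{question} in dimension one, which is the case singled out in \cite{BCH1}. There we expect the following, which would strengthen a case of a conjecture in \cite{Bridy2}.

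\begin{conjecture}
For $p\geq 5$, the tame zeta function of $x\mapsto x^2+1$ on $\P^1(\overline{\F}_p)$ is transcendental.
\end{conjecture}

\section{Overview of Additive Skew Products}\label{sec: skew}

\begin{defin}
An \emph{additive skew product} is a polynomial self-map of $\A^{d_1}\times\A^{d_2}$ of the form $(x,y)\mapsto(\sigma(x),\tau_x(y))$, where $\sigma$ and each $\tau_x$ are additive. We call $\sigma$ the \emph{base} and the $\tau_x$ the \emph{fiber maps}.
\end{defin}

All three theorems concern maps of this kind. A point of $\Per_n$ is the same thing as a solution, indexed by $\Z/n\Z$, of the recurrence that defines the map. Once an orbit in the base is fixed, the remaining equations are additive. As in Bridy's treatment of additive polynomials \cite{Bridy2}, we count their solutions by dividing the degree by the multiplicity of the origin.

Let $\Delta$ denote either of the following operators on $k^{\Z/n\Z}$:
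\begin{equation*}
(\Delta y)_i=y_{i+1}-y_i\qquad\text{or}\qquad(\Delta y)_i=y_{i+1}-2y_i+y_{i-1}.
\end{equation*}

\begin{lem}\label{lem: fiber}
Let $a\geq 2$ and $b\in k^{\Z/n\Z}$. The system
\begin{equation}\label{eqn: fiber}
(\Delta y)_i=b_iy_i^{p^a}+y_i^{p^{a+1}}\qquad(i\in\Z/n\Z)
\end{equation}
has at most $p^{(a+1)n}$ solutions. If $p\nmid n$, the number of solutions is
\begin{equation*}
\begin{cases}
p\cdot p^{(a+1)(n-1)} & \text{if }\sum_i b_i\neq 0,\\
p^{(a+1)(n-1)} & \text{if }\sum_i b_i=0.
\end{cases}
\end{equation*}
\end{lem}

\begin{proof}
The system defines a subgroup scheme $H$ of $\mathbb{G}_a^n$. The terms of highest degree $y_i^{p^{a+1}}$ are pairwise coprime, so the equations form a Gr\"obner basis, and $H$ is finite of length $p^{(a+1)n}$. By translation, all local rings of $H$ have the same length $\lambda$. Hence $\#H(k)=p^{(a+1)n}/\lambda$.

Suppose that $p\nmid n$. Let $\mathbf{1}$ be the constant sequence $1$, and let $W$ be the space of sequences with sum zero, so that $k^{\Z/n\Z}=k\mathbf{1}\oplus W$. Let $\pi$ be the projection onto $W$. The operator $\Delta$ kills $\mathbf{1}$. It is invertible on $W$, where its eigenvalues are $\omega-1$ or $(\omega-1)^2/\omega$ for the $n$th roots of unity $\omega\neq 1$.

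Write $y=u\mathbf{1}+w$ with $w\in W$, and let $R(y)$ be the right side of Equation \ref{eqn: fiber}. The system is equivalent to
\begin{equation*}
\Delta w=\pi R(u\mathbf{1}+w),\qquad \sum_i R(u\mathbf{1}+w)_i=0.
\end{equation*}
Every term of $R$ has degree at least $p^a$. By the formal implicit function theorem, the first equation has a unique power series solution $w=w(u)$ with $w(0)=0$, and $w(u)\equiv 0\pmod{u^{p^a}}$. The completed local ring of $H$ at the origin is therefore the quotient of $k[[u]]$ by
\begin{equation*}
\sum_i R(u\mathbf{1}+w(u))_i\equiv\Big(\sum_i b_i\Big)u^{p^a}+nu^{p^{a+1}}\pmod{u^{p^{2a}}}.
\end{equation*}
Since $2a>a+1$ and $n\neq 0$ in $k$, we get $\lambda=p^a$ if $\sum_i b_i\neq 0$, and $\lambda=p^{a+1}$ otherwise.
\end{proof}

\section{Orbits in the Base: Fourier Coefficients}\label{sec: base}

We treat two bases at once. Each is described by powers $q$ and $r$ of $p$, a Laurent polynomial $s(z)=\sum_j s_jz^j$ over $\F_p$, and a modulus $M$:
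\begin{equation*}
\begin{array}{lllll}
\text{Case I:}\quad & q=p^4,\quad & r=p^2,\quad & s(z)=z-1,\quad & M=p;\\[2pt]
\text{Case II:} & q=p, & r=1, & s(z)=z+z^{-1},\quad & M=2p.
\end{array}
\end{equation*}
Define
\begin{equation*}
V_n=\Big\{x\in k^{\Z/n\Z}: x_i^q=\sum_j s_jx_{i+j}\text{ for all }i\Big\}.
\end{equation*}
In Case I this is the set of $n$-periodic trajectories of $x\mapsto x+x^q$. In Case II it is the corresponding set for $(u,x)\mapsto(x,x^p-u)$, whose trajectories consist of the points $(x_{i-1},x_i)$. The Gr\"obner basis argument of Lemma \ref{lem: fiber} gives $\#V_n\leq q^n$ for every $n$.

For the rest of this section and the next, let $n$ be prime to $M$. Let $\mu_n$ be the group of $n$th roots of unity in $k$. The Fourier transform
\begin{equation*}
\hat{x}(\omega)=\sum_{i\in\Z/n\Z}x_i\omega^{-i}\qquad(\omega\in\mu_n)
\end{equation*}
is a bijection from $k^{\Z/n\Z}$ to $k^{\mu_n}$. We call the orbits of $\omega\mapsto\omega^q$ on $\mu_n$ the \emph{classes}. Note that $s$ has no zero in $\mu_n\setminus\{1\}$. In Case II this is because a zero satisfies $\omega^4=1$ and $n$ is odd.

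\begin{lem}\label{lem: classes}
The Fourier transform identifies $V_n$ with a product $\prod_O V_O$ over the classes, where $V_O$ is a group of functions on $O$. If $s$ vanishes on $O$, then $V_O=0$. Otherwise $\#V_O=q^{|O|}$, and a nonzero element of $V_O$ vanishes nowhere on $O$. In particular, $\#V_n=q^{n-1}$ if $s(1)=0$, and $\#V_n=q^n$ if $s(1)\neq 0$.
\end{lem}

\begin{proof}
Multiplying the equations of $V_n$ by $\omega^{-qi}$ and summing over $i$ gives the equivalent system
\begin{equation*}
\hat{x}(\omega)^q=s(\omega^q)\,\hat{x}(\omega^q)\qquad(\omega\in\mu_n).
\end{equation*}
Each equation involves a single class $O$. If $s$ vanishes on $O$, the equations force $\hat{x}=0$ on $O$. Otherwise $s$ has no zero on $O$. Fix $\omega\in O$. Every value of $\hat{x}$ on $O$ is then a fixed nonzero multiple of a power of $\hat{x}(\omega)$. Going once around $O$ leaves the single condition $\hat{x}(\omega)^{q^{|O|}}=c\,\hat{x}(\omega)$ with $c\neq 0$, which has exactly $q^{|O|}$ solutions.
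\end{proof}

The \emph{autocorrelations} of $x\in V_n$ are the elements
\begin{equation*}
c_j=c_j(x)=\sum_{i\in\Z/n\Z}x_{i+j}x_i^r\qquad(j\in\Z).
\end{equation*}
For a class $O$, let $O^*=\{\omega^{-r}:\omega\in O\}$. This is a class of the same size, and $O^{**}=O$ because $r^2\in\{1,q\}$. Define
\begin{equation}\label{eqn: D}
D_n=\prod_{\{O,O^*\},\ O\neq O^*}\big(2q^{|O|}-1\big),
\end{equation}
where the product runs over unordered pairs. The following count is a version of the standard description of orthogonality in cyclic codes by the Mattson-Solomon transform; see \cite[Ch 8]{MS}.

\begin{prop}\label{prop: correlations}
Exactly $D_n$ elements of $V_n$ satisfy $c_j=0$ for all $j$. For any $n_0\geq 1$, at most $q^{n_0}D_n$ elements of $V_n$ satisfy $c_{j+n_0}=c_j$ for all $j$.
\end{prop}

\begin{proof}
For $\omega\in\mu_n$ we have
\begin{equation}\label{eqn: transform}
\hat{c}(\omega^{-r})=\sum_{i,j}x_{i+j}\,\omega^{r(i+j)}\cdot x_i^r\,\omega^{-ri}=\hat{x}(\omega^{-r})\,\hat{x}(\omega)^r.
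\end{equation}
By Lemma \ref{lem: classes}, all $c_j$ vanish if and only if, for each class $O$, the function $\hat{x}$ is zero on $O$ or on $O^*$. This leaves one choice on a class with $O=O^*$, and $2q^{|O|}-1$ choices on each pair of distinct classes $\{O,O^*\}$. The first claim follows.

If $c_{j+n_0}=c_j$ for all $j$, then $\hat{c}(\omega)=0$ unless $\omega^{n_0}=1$. The set of $\omega\in\mu_n$ with $\omega^{n_0}=1$ is a union of classes, is stable under $O\mapsto O^*$, and has at most $n_0$ elements. There are at most $q^{n_0}$ choices for $\hat{x}$ on this set. By Equation \ref{eqn: transform}, there are at most $D_n$ choices on its complement.
\end{proof}

\section{Propagating a Vanishing Sum}\label{sec: propagating}

On $V_n$, Frobenius acts as a combination of shifts. As a result, the autocorrelations satisfy a recurrence, and one of them controls the rest.

\begin{lem}\label{lem: propagate I}
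In Case I there are additive polynomials $T_j\in\F_p[X]$ for $j\in\Z$, independent of $n$, such that $c_j=T_j(c_0)$ on $V_n$. They are nonzero and have pairwise distinct degrees. In particular, if $c_0=0$ then $c_j=0$ for all $j$.
\end{lem}

\begin{proof}
Since $r^2=q$ and $x_i^q=x_{i+1}-x_i$,
\begin{equation*}
c_j^r=\sum_i x_{i+j}^r(x_{i+1}-x_i)=c_{1-j}-c_{-j}.
\end{equation*}
Taking $j=-m$ and $j=m+1$ gives $c_{m+1}=c_m+c_{-m}^r$ and $c_{-m-1}=c_{-m}-c_{m+1}^r$. So we may set $T_0=X$ and, for $m\geq 0$,
\begin{equation*}
T_{m+1}=T_m+T_{-m}^r,\qquad T_{-m-1}=T_{-m}-T_{m+1}^r.
\end{equation*}
By induction, $\deg T_{-m}=r^{2m}$ and $\deg T_{m+1}=r^{2m+1}$.
\end{proof}

\begin{lem}\label{lem: propagate II}
In Case II, if $c_1=0$ then $c_j=0$ for all $j$.
\end{lem}

\begin{proof}
Here $r=1$, so $c_{-j}=c_j$. Moreover,
\begin{equation*}
c_j^p=\sum_i(x_{i+j+1}+x_{i+j-1})(x_{i+1}+x_{i-1})=c_{j+2}+2c_j+c_{j-2}.
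\end{equation*}
Starting from $c_{-1}=c_1=0$, this gives $c_j=0$ for all odd $j$. The sequence $(c_j)$ has the odd period $n$, so it vanishes identically.
\end{proof}

\section{Background from Gap Series}\label{sec: gap}

The sequence $D_n$ has isolated peaks, at those $n$ for which $\mu_n$ splits into unusually many classes. We first show that such peaks prevent analytic continuation. The next lemma is a quantitative form of the classical argument for Fabry's gap theorem, in which the unwanted coefficients are removed by a polynomial multiplier; see \cite{Bieberbach}. We include a proof.

\begin{lem}\label{lem: Fabry}
Let $A(t)=\sum_{n\geq 0}a_nt^n$ converge for $|t|<1$, and suppose that $A$ continues holomorphically to a neighborhood of some point of the unit circle. Then there is a constant $C$ such that, for every $N\geq 1$ and every set $S\subseteq\{0,\dots,2N\}\setminus\{N\}$,
\begin{equation*}
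|a_N|\leq(CN)^{|S|+1}\Big(1+\max_{n\leq 2N,\ n\notin S\cup\{N\}}|a_n|\Big).
\end{equation*}
An empty maximum is taken to be zero.
\end{lem}

\begin{proof}
After a rotation, $A$ is holomorphic on the union $\Omega$ of the open unit disc and an open disc around $1$. Choose $\theta\in(0,\pi)$ and $\eta\in(0,1]$ so that $\Omega$ contains the sector $|\arg t|\leq\theta$, $|t|\leq 1+\eta$.

Let $P(t)=(1+t)^2/(4t)$. On the unit circle, $|P(t)|=\cos^2(\frac12\arg t)$. After shrinking $\eta$, there is therefore some $\kappa\in(0,1)$ with $|P(t)|\leq\kappa$ whenever $|\arg t|\geq\theta$ and $1-\eta\leq|t|\leq 1+\eta$. Choose $\delta\in(0,1]$ with $2^\delta\leq 1+\eta$, and then $\eta'\in(0,\eta)$ with $\kappa^\delta\leq 1-\eta'$.

Let $\Gamma$ be the closed contour formed by the arc $|t|=1+\eta$, $|\arg t|\leq\theta$, the arc $|t|=1-\eta'$, $|\arg t|\geq\theta$, and the two radial segments joining them. Both $\Gamma$ and its interior lie in $\Omega$. Put $m=\lfloor\delta N\rfloor$. On the outer arc $|P|\leq 2$, and on the rest of $\Gamma$ we have $|P|\leq\kappa$. Hence
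\begin{equation}\label{eqn: kernel}
|P(t)|^m|t|^{-N}\leq\kappa^{-1}\qquad(t\in\Gamma).
\end{equation}

Let $Q(X)=\prod_{n\in S}(X-n)$, and let
\begin{equation*}
B(t)=Q\Big(t\frac{d}{dt}\Big)A(t)=\sum_n Q(n)a_nt^n.
\end{equation*}
Fix $\gamma\in(0,1]$ so that the closed $\gamma$-neighborhood of $\Gamma$ lies in $\Omega$. Apply the factors of $Q(t\,d/dt)$ one at a time, shrinking this neighborhood by $\gamma/|S|$ at each step. By Cauchy's estimate, each step multiplies the supremum by at most $3|S|/\gamma+2N\leq 8N/\gamma$. So $|B|\leq C_1(8N/\gamma)^{|S|}$ on $\Gamma$, with $C_1$ independent of $N$ and $S$.

Write $P(t)^m=\sum_{|j|\leq m}w_jt^j$, where $w_j=4^{-m}\binom{2m}{m+j}$. The $w_j$ are positive and symmetric in $j$, their sum is $1$, and $w_0\geq 1/(2m+1)\geq 1/(3N)$. By the residue theorem and Equation \ref{eqn: kernel},
\begin{equation*}
\Big|\sum_{|j|\leq m}w_jQ(N+j)a_{N+j}\Big|
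=\Big|\frac{1}{2\pi i}\int_\Gamma B(t)P(t)^m\frac{dt}{t^{N+1}}\Big|\leq C_2(8N/\gamma)^{|S|}.
\end{equation*}
The terms with $N+j\in S$ are zero. Also $|Q(N)|\geq 1$, and $|Q(n)|\leq(2N)^{|S|}$ for $0\leq n\leq 2N$. Isolating the term $j=0$ proves the lemma.
\end{proof}

\begin{prop}\label{prop: boundary}
In either case of Section \ref{sec: base}, let $(E_n)$ satisfy $D_n\leq E_n\leq KD_n$ for some constant $K$ and all $n$ prime to $M$. Then $\sum_{(n,M)=1}E_nt^n$ converges for $|t|<q^{-1/2}$, and it has no meromorphic continuation across any point of $|t|=q^{-1/2}$.
\end{prop}

\begin{proof}
Let $a_n=E_nq^{-n/2}$ if $(n,M)=1$, and let $a_n=0$ otherwise. For $n$ prime to $M$, let $\nu_n$ be the number of classes in $\mu_n$, and let $e_n$ be the number of roots of unity that lie in a class with $O=O^*$. By Equation \ref{eqn: D},
\begin{equation}\label{eqn: normalized}
D_nq^{-n/2}=q^{-e_n/2}\prod_{\{O,O^*\},\ O\neq O^*}\big(2-q^{-|O|}\big).
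\end{equation}
In particular, $a_n\leq K2^{\nu_n/2}$. A class of size $j$ consists of roots of $\omega^{q^j-1}=1$, so for every $J\geq 1$,
\begin{equation}\label{eqn: number of classes}
\nu_n\leq\frac{n}{J}+\sum_{j\leq J}\gcd(n,q^j-1).
\end{equation}
It follows that $\nu_n=o(n)$, and $A(t)=\sum a_nt^n$ converges for $|t|<1$.

Suppose that $A$ continues meromorphically across a point of the unit circle. Then it continues holomorphically across a nearby point, so Lemma \ref{lem: Fabry} applies. Let $\ell$ be a large odd prime, and take
\begin{equation*}
N=1+q+\dots+q^{\ell-1}.
\end{equation*}
This number is prime to $2p$ and divides $q^\ell-1$, and $\ell=O(\log N)$.

We first bound $a_N$ from below. Suppose that $\omega\in\mu_N$ lies in a class with $O=O^*$, so that $\omega^{-r}=\omega^{q^j}$ for some $j\geq 1$. In Case II, the $q^j$th power map inverts $\omega$. Applying it $\ell$ times gives $\omega^{-1}=\omega$, so $\omega=1$. In Case I, the $r^{2j-1}$th power map inverts $\omega$. Applying it $\ell$ times and using $\omega^{r^{2\ell}}=\omega$ gives $\omega^{r^\ell+1}=1$. In both cases $e_N\leq q^{\ell/2}+1=O(\sqrt{N})$.

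Every class in $\mu_N$ has size at most $\ell$. The product in Equation \ref{eqn: normalized} thus has at least $(N-e_N)/(2\ell)$ factors, each at least $3/2$. As $\frac12\log\frac32>\frac15$, for large $\ell$ we have
\begin{equation}\label{eqn: peak}
\log a_N\geq\frac{N}{5\ell}.
\end{equation}

Now let $S$ be the set of $n\neq N$ with $1\leq n\leq 2N$ such that $\gcd(n,q^j-1)>N/\ell^3$ for some $j\leq 10\ell$. Such an $n$ is the product of a divisor of $q^j-1$ and an integer less than $2\ell^3$. An integer $m$ has $m^{o(1)}$ divisors \cite[Thm 315]{HW}, and $q^j\leq(qN)^{10}$. Therefore $|S|=N^{o(1)}$ as $\ell\to\infty$.

Let $n\leq 2N$ be prime to $M$ and lie outside $S\cup\{N\}$. Equation \ref{eqn: number of classes} with $J=10\ell$ gives $\nu_n\leq N/(5\ell)+10N/\ell^2$. Since $\log 2<1$, this implies $\log a_n\leq N/(10\ell)$ for large $\ell$. Lemma \ref{lem: Fabry} now yields
\begin{equation*}
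\log a_N\leq\frac{N}{10\ell}+N^{o(1)},
\end{equation*}
which contradicts Equation \ref{eqn: peak} for large $\ell$.
\end{proof}

The last lemma of this section transfers this conclusion to both zeta functions.

\begin{lem}\label{lem: holonomic}
Let $f$ be confined, with $\#\Per_n(f)$ growing at most exponentially, and let $M$ be a multiple of $p$. Suppose that
\begin{equation*}
G(t)=\sum_{(n,M)=1}\#\Per_n(f)t^n
\end{equation*}
is the sum of a rational function and a series that converges for $|t|<\rho$ and has no meromorphic continuation across any point of $|t|=\rho$. Then neither $\zeta(f;t)$ nor $\zeta^*(f;t)$ is holonomic.
\end{lem}

\begin{proof}
Let $Z$ be one of the two series, and suppose that it is holonomic. It converges near $0$, and its differential equation has finitely many singular points. So $Z$ continues holomorphically to the complement of finitely many half-lines of the form $\{\lambda c:\lambda\geq 1\}$ with $c\neq 0$. The function $H=tZ'/Z$ is meromorphic there.

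For $n$ prime to $M$, the coefficient of $t^n$ in $H$ is $\#\Per_n(f)$. Hence $G$ is a linear combination of the functions $H(\xi t)$, where $\xi$ runs over the complex $M$th roots of unity. It follows that $G$ continues meromorphically across all but finitely many points of $|t|=\rho$, contrary to the hypothesis.
\end{proof}

\section{Proof of Theorems \ref{thm: projective} and \ref{thm: family}}\label{sec: proof endomorphisms}

We work in Case I, so $q=p^4$ and $r=p^2$. Let $\sigma(x)=x+x^q$. We will use the identity
\begin{equation}\label{eqn: algebraic}
\exp\Bigg(\sum_{p\nmid n}c\lambda^n\frac{t^n}{n}\Bigg)=(1-\lambda t)^{-c}(1-\lambda^pt^p)^{c/p},
\end{equation}
whose right side is algebraic when $c\in\Q$.

\subsection{Maps of the Affine Plane}
A point of $\Per_n(f_L)$ consists of some $x\in V_n$ together with a solution of Equation \ref{eqn: fiber}, where $\Delta$ is the first difference, $a=3$, and $b_i=x_i^rL(x_i)$. So $\#\Per_n(f_L)\leq q^{2n}$ for all $n$, and $f_L$ is confined.

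Let $p\nmid n$, and let $E_n$ be the number of $x\in V_n$ with $\sum_i x_i^rL(x_i)=0$. Lemma \ref{lem: classes} gives $\#V_n=q^{n-1}$. By Lemma \ref{lem: fiber},
\begin{equation}\label{eqn: count plane}
\#\Per_n(f_L)=q^{n-1}\big(pq^{n-1}-(p-1)E_n\big).
\end{equation}
If $L=0$, then $E_n=q^{n-1}$ and $\#\Per_n(f_L)=q^{2n-2}$. So $\zeta^*(f_L;t)$ is algebraic by Equation \ref{eqn: algebraic}.

Suppose that $L\neq 0$. The iterates $\sigma^j$ for $j\geq 0$ have degrees $q^j$, so they form a $k$-basis of the $\F_q$-linear polynomials. Write $L=\sum_j\lambda_j\sigma^j$. Since $\sigma^j(x_i)=x_{i+j}$, Lemma \ref{lem: propagate I} gives
\begin{equation*}
\sum_i x_i^rL(x_i)=\sum_j\lambda_jc_j=\Lambda(c_0),\qquad\text{where }\Lambda=\sum_j\lambda_jT_j.
\end{equation*}
The polynomial $\Lambda$ does not depend on $n$, and $\Lambda(0)=0$. It is nonzero because the $T_j$ have distinct degrees.

There are thus finitely many sequences $(T_j(\alpha))_{j\in\Z}$ with $\Lambda(\alpha)=0$. Let $n_0$ be a common period of those that are periodic. If $x\in V_n$ is counted by $E_n$, then $(c_j)$ is one of these sequences and is periodic, so it has period $n_0$. Conversely, $x$ is counted by $E_n$ whenever all $c_j$ vanish. By Proposition \ref{prop: correlations},
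\begin{equation*}
D_n\leq E_n\leq q^{n_0}D_n.
\end{equation*}

By Equations \ref{eqn: algebraic} and \ref{eqn: count plane}, $\zeta^*(f_L;t)$ is the product of an algebraic function and
\begin{equation*}
F(t)=\exp\Bigg(-\frac{p-1}{q}\sum_{p\nmid n}E_n\frac{(qt)^n}{n}\Bigg).
\end{equation*}
Proposition \ref{prop: boundary} shows that $F$ is holomorphic for $|t|<q^{-3/2}$. A continuation of $F$ across a point of $|t|=q^{-3/2}$ would give a meromorphic continuation of $tF'/F$, which the same proposition forbids. So $\zeta^*(f_L;t)$ has a natural boundary there. Lemma \ref{lem: holonomic} with $M=p$ completes the proof of Theorem \ref{thm: family}.

\subsection{Maps of Projective Space}
The Jacobian matrix of the polynomial map in Theorem \ref{thm: projective} is triangular with ones on the diagonal, so the map is \'etale. Since $p^3+p^2+1<q$, the leading forms of its coordinates are $x^q,y^q,z_3^q,\dots,z_d^q$. It therefore extends to a separable endomorphism $f$ of $\P^d$, which preserves $\A^d$ and acts on the hyperplane at infinity as the $q$th power Frobenius.

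On $\A^d$, the map $f$ is the product of $f_L$ with $L(x)=x$ and $d-2$ copies of $\sigma$. So $f$ is confined, and $\#\Per_n(f)$ grows at most exponentially. For this $L$ the sum defining $E_n$ is $c_0$. Lemma \ref{lem: propagate I} and Proposition \ref{prop: correlations} give $E_n=D_n$. For $p\nmid n$ we obtain
\begin{equation}\label{eqn: count projective}
\#\Per_n(f)=q^{(d-1)(n-1)}\big(pq^{n-1}-(p-1)D_n\big)+\sum_{j=0}^{d-1}q^{jn}.
\end{equation}
Thus $\zeta^*(f;t)$ is the product of an algebraic function and
\begin{equation*}
\exp\Bigg(-\frac{p-1}{q^{d-1}}\sum_{p\nmid n}D_n\frac{(q^{d-1}t)^n}{n}\Bigg).
\end{equation*}
As above, Proposition \ref{prop: boundary} gives a natural boundary at $|t|=q^{1/2-d}$. By Lemma \ref{lem: holonomic}, neither zeta function is holonomic.

\section{Proof of Theorem \ref{thm: automorphism}}\label{sec: proof automorphism}

The map $g$ is a polynomial automorphism: $x$ and $y$ are coordinates of the image point, and from them we recover $u$ and then $v$ by polynomial formulas. Its trajectories have the form $(x_{i-1},x_i,y_{i-1},y_i)$, where
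\begin{equation*}
x_{i+1}+x_{i-1}=x_i^p,\qquad y_{i+1}-2y_i+y_{i-1}=x_{i-1}x_i\,y_i^{p^2}+y_i^{p^3}.
\end{equation*}
We are in Case II. A point of $\Per_n(g)$ consists of some $x\in V_n$ together with a solution of Equation \ref{eqn: fiber}, where $\Delta$ is the second difference, $a=2$, and $b_i=x_{i-1}x_i$. So $\#\Per_n(g)\leq p^{4n}$ for all $n$, and $g$ is confined.

Let $n$ be prime to $2p$. We have $\sum_ib_i=c_1$. By Lemma \ref{lem: propagate II} and Proposition \ref{prop: correlations}, this sum vanishes for exactly $D_n$ elements of $V_n$. By Lemma \ref{lem: classes}, $\#V_n=p^{n-\epsilon}$, where $\epsilon=1$ if $p=2$ and $\epsilon=0$ otherwise. Lemma \ref{lem: fiber} now gives
\begin{equation}\label{eqn: count automorphism}
\#\Per_n(g)=p^{3n-3}\big(p^{n+1-\epsilon}-(p-1)D_n\big).
\end{equation}
Hence $\sum_{(n,2p)=1}\#\Per_n(g)t^n$ differs by a rational function from a nonzero multiple of $\sum_{(n,2p)=1}D_n(p^3t)^n$. By Proposition \ref{prop: boundary}, the hypothesis of Lemma \ref{lem: holonomic} holds with $M=2p$ and $\rho=p^{-7/2}$. So neither $\zeta^*(g;t)$ nor $\zeta(g;t)$ is holonomic.

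\end{document}
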